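\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\TB}{\overline{\operatorname{tb}}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\WCrit}{\operatorname{WCrit}}
\newcommand{\std}{\xi_{\mathrm{std}}}

\title{Low handles and Morse numbers for four-dimensional Weinstein cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In high dimensions a Weinstein structure can require more handles than the underlying smooth manifold. We show that this also happens for cobordisms of dimension four. The twice-punctured complex projective plane has a Morse function with one critical point, but it carries infinitely many Weinstein structures that require three. To construct them we introduce low handles, and prove that a single low handle is enough to realize every almost complex structure with a prescribed convex end. The corresponding question for Weinstein domains is not settled here.

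\textbf{MSC classes}: 57K43, 57K33, 57R65
\end{abstract}

\section{Introduction}

Let $W$ be a compact cobordism with a \emph{Weinstein structure} $(\lambda,\phi)$. This means that $d\lambda$ is symplectic and that the Liouville field of $\lambda$ is gradient-like for the Morse function $\phi$ (\cite{CE}). The \emph{Morse number} $\Crit(W)$ is the least number of critical points of a Morse function on the cobordism. The \emph{Weinstein Morse number} $\WCrit(W,\lambda,\phi)$ is the least number of critical points of a Weinstein structure homotopic to $(\lambda,\phi)$. Clearly $\Crit\leq\WCrit$.

In high dimensions the inequality can be strict. Examples are exotic structures on balls \cite{SS,Mc} and smoothly trivial cobordisms from an overtwisted sphere to the standard sphere \cite{CMP}. On the other hand, Lazarev \cite{La} proved that $\WCrit\leq\Crit+2$ for domains of dimension at least six.

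Neither kind of example exists in dimension four. The $4$-ball has a unique Weinstein structure up to deformation equivalence \cite{CE}, and a theorem of Mrowka and Rollin \cite{MR} rules out the cobordism between spheres. A particular minimal handle decomposition of a Stein surface may fail to be a Weinstein decomposition \cite{MPV}, but this does not exclude other minimal decompositions. We know of no earlier four-dimensional example, domain or cobordism, with $\WCrit>\Crit$.

In this paper we show that such cobordisms exist. Our main result (Theorem \ref{thm:main}) gives infinitely many Weinstein structures with
\[
\Crit=1,\qquad \WCrit=3
\]
on the twice-punctured $\CP$, and likewise on a family of cobordisms associated with every knot in $S^3$. All of them have an overtwisted concave end. The question for domains, where the concave end is empty, remains open.

The proof has two parts. The first is an existence theorem (Theorem \ref{thm:exist}). The existence theorems for cobordisms with overtwisted concave end in \cite{CE,EM} produce, in dimension four, an overtwisted convex end. We allow any convex end, provided that one $2$-handle is \emph{low}. Roughly, this says that the framing of its belt circle is at most a contact framing. Every almost complex structure is then realized with at most two extra handles. The second part is a bound on the Chern class of a Weinstein structure with a single handle.

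It is a familiar device to make a contact manifold overtwisted by one surgery and then use the resulting flexibility \cite{EH,DG,DGS,EKO}. It is also familiar that clasps raise the Thurston--Bennequin number \cite{AM1,AM2,Go}. The new point here is to do both without changing the smooth cobordism, by using Whitehead doubles of the belt circle of the low handle.

In \S\ref{sec:invariants} we set up the classical invariants of Legendrian links relative to surfaces in a cobordism. In \S\ref{sec:low} we define low handles and study their Whitehead doubles. The existence theorem is proved in \S\ref{sec:exist}, and the Morse numbers are computed in \S\ref{sec:morse}.

\section{Legendrian links and discs in a cobordism}
\label{sec:invariants}

From now on $W$ is a compact connected oriented $4$-manifold with $\partial W=Y_+\sqcup(-Y_-)$, where $Y_+$ and $Y_-$ are non-empty and connected. Contact structures are positive and cooriented. Symplectic and almost complex structures induce the given orientation. A Weinstein structure induces contact structures on $Y_+$ and $Y_-$, called its \emph{convex end} and \emph{concave end}.

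Fix a contact structure $\xi$ on $Y_+$. We say that an almost complex structure $J$ on $W$ \emph{extends} $\xi$ if $\xi$ is the oriented field of complex tangencies along $Y_+$. Recall that taking complex tangencies is a homotopy equivalence from almost complex structures along an oriented hypersurface to oriented plane fields on it. Fix such a $J$.

Let $\Lambda\subset Y_+$ be an oriented Legendrian link, and let $A\in H_2(W,\Lambda)$ satisfy $\partial A=[\Lambda]$. Pushing $\Lambda$ off along the contact framing carries $A$ to a class $A'$. If $\nu$ is an outward normal field, then $\sigma=\nu\wedge\dot\Lambda$ is a nowhere zero section of $\det_{\mathbb C}TW$ over $\Lambda$. We put
\[
\tb(\Lambda,A)=A\cdot A',\qquad
\rot(\Lambda,A)=\langle c_1({\det}_{\mathbb C}TW,\sigma),A\rangle .
\]
If $A$ is the class of a Seifert surface in $Y_+$, these are the classical invariants. For two classes $A,B$ with the same boundary,
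\begin{equation}
\label{eq:chern}
\rot(\Lambda,A)-\rot(\Lambda,B)=\langle c_1(J),A-B\rangle .
\end{equation}

We use two moves, each supported in a Darboux ball, so that $A$ determines a class for the new link. The first is stabilization. The second is Legendrian surgery along an arc \cite{DR}. A Legendrian arc with ends on $\Lambda$, not tangent to $\Lambda$ there, has a neighborhood in which the front of $\Lambda$ consists of two cusps facing each other. We replace the cusps by two parallel strands. Topologically this is a band sum along the arc. We call it a \emph{band move} if it respects orientations.

\begin{proposition}
\label{prop:classical}
\begin{itemize}
\item[(1)] The two stabilizations change $(\tb,\rot)$ by $(-1,\pm1)$. A band move changes it by $(1,0)$.
\item[(2)] Let $D$ be a properly embedded disc with boundary $\Lambda$. Then $\tb(\Lambda,D)$ is the contact framing minus the framing induced by $D$, and $\tb(\Lambda,D)+\rot(\Lambda,D)$ is odd.
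\item[(3)] Suppose that $J$ is compatible with a Weinstein structure with convex end $\xi$, and that $D$ is the Lagrangian cocore of a $2$-handle. Then $\tb(\partial D,D)=-1$ and $\rot(\partial D,D)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The changes are local and can be read from the front. A stabilization adds two cusps, both traversed downwards or both upwards. A band move removes one cusp of each kind. Neither move changes the crossings.

(2) The first assertion follows from the definition. The complex frame $(\nu,\dot\Lambda)$ defines an element of $\pi_1(SO(4))=\Z/2$ relative to a trivialization of $TW|_D$. Computed through $U(2)$, this element is $\rot(\Lambda,D)$. Computed through the splitting into the tangent and normal bundles of $D$, it is $1+\tb(\Lambda,D)$.

(3) The map $J$ is an orientation-reversing isomorphism from $TD$ to the normal bundle of $D$. It sends the tangent field of $\partial D$ to the contact framing, so $\tb=-\chi(D)=-1$. Since $D$ is Lagrangian, its oriented tangent bivector is a nowhere zero section of $\det_{\mathbb C}TW|_D$ extending $\sigma$. Hence $\rot=0$.
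\end{proof}

For a disc $D$ as in (2), let $H(D)$ be a regular neighborhood of $Y_+\cup D$. It is a cobordism from a $3$-manifold $Y'$ to $Y_+$, consisting of one $2$-handle with cocore $D$. The following converse to (3) is standard (compare \cite{DGS}).

\begin{proposition}
\label{prop:top}
Suppose that $\tb(\Lambda,D)=-1$ and $\rot(\Lambda,D)=0$. Then $H(D)$ has a Weinstein structure with one critical point and convex end $\xi$, whose almost complex structure is homotopic to $J$ relative to $Y_+$. If $\Lambda$ is a stabilization, then the concave end is overtwisted.
\end{proposition}

\begin{proof}
The framing induced by $D$ exceeds the contact framing by one. So $Y'$ carries the structure $\xi'$ given by contact $(+1)$-surgery on $\Lambda$. This surgery is undone by Legendrian surgery on the dual knot (\cite{DG,DGS}). The corresponding Weinstein handle has belt circle $\Lambda$ and gives a Weinstein structure on $H(D)$ with ends $\xi'$ and $\xi$.

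Let $J'$ be its almost complex structure. We may assume $J'=J$ along $Y_+$. Up to homotopy, $H(D)$ is $Y_+$ with one $2$-cell attached. Hence the only obstruction to a homotopy from $J$ to $J'$ lies in $H^2(H(D),Y_+;\pi_2(S^2))\cong\Z$. Up to sign, twice this obstruction is the difference between the values of $\rot(\Lambda,D)$ for $J$ and for $J'$. Both values are zero.

If $\Lambda$ is a stabilization of $\Lambda_0$, we can perform the surgery inside a standard neighborhood of $\Lambda_0$. A Legendrian divide on the boundary of this neighborhood has the surgery slope. After surgery it bounds a meridian disc with zero twisting, so $\xi'$ is overtwisted.
\end{proof}

\section{Low handles}
\label{sec:low}

By a \emph{decomposition} of $W$ we mean a description as $Y_-\times[0,1]$ with $1$-handles and then $2$-handles attached. Let $D_1,\dots,D_b$ be the cocores of the $2$-handles. The belt circles $K_i=\partial D_i$ form a link in $Y_+$, framed by the $D_i$. Conversely, $-W$ is obtained from $Y_+\times[0,1]$ by attaching $2$-handles along this framed link, followed by $3$-handles. We call this the \emph{dual decomposition}.

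\begin{definition}
The $i$-th $2$-handle is \emph{low} (with respect to $\xi$) if $K_i$ can be isotoped to a Legendrian knot with $\tb(K_i,D_i)\geq0$.
\end{definition}

This condition does not involve $J$.

\begin{example}
\label{ex:trace}
For a knot $K\subset S^3$ and $n\in\Z$, let $X_n(K)$ be the $4$-ball with an $n$-framed $2$-handle attached along $K$. Then
\[
W(K,n)=-\bigl(X_n(K)\smallsetminus\operatorname{int}B^4\bigr)
\]
is a cobordism from $S^3_n(K)$ to $S^3$. It has one $2$-handle, whose belt circle is $K$ with framing $n$. This handle is low with respect to $\std$ exactly when $n\leq\TB(K)$, where $\TB$ is the maximal Thurston--Bennequin number. For the unknot $U$, the cobordism $W(U,-1)$ is the twice-punctured $\CP$, and its handle is low.
\end{example}

Suppose that the first handle is low. After an isotopy and some stabilizations, $K_1$ is Legendrian and its framing equals the contact framing. Let $N$ be a standard neighborhood of $K_1$ that misses the other belt circles. We identify $N$ with a neighborhood of the zero section in $J^1S^1$.

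Let $Y^1\subset W$ be the level obtained from $Y_+$ by surgery on $K_1$ alone. We perform the surgery in a very thin neighborhood of $K_1$, and outside it we identify $Y^1$ with $Y_+$ through the product structure. The surgery turns $N$ into a solid torus $N^1\subset Y^1$.

\begin{proposition}
\label{prop:doubles}
For every $m\geq1$ there are Legendrian knots $C_1,\dots,C_m$ in $N\smallsetminus K_1$ with the following properties.
\begin{itemize}
\item[(1)] They bound disjoint Seifert surfaces $S_j\subset N\smallsetminus K_1$, with $\tb(C_j,S_j)=1$ and $\rot(C_j,S_j)=0$.
\item[(2)] They bound disjoint discs $\Delta_j\subset N^1$.
\item[(3)] The surfaces $S_j$ and $\Delta_j$ define the same class in $H_2(W,C_j)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $L_1,\dots,L_m\subset N$ be distinct Reeb push-offs of $K_1$. In a thin neighborhood of $L_j$ take the Legendrian Whitehead double $C_j$ (\cite{AM1}). Its front consists of two oppositely oriented strands parallel to $L_j$, joined by a clasp. There are two positive crossings, one upward cusp and one downward cusp. So $\tb=1$ and $\rot=0$ with respect to the usual genus one Seifert surface $S_j$. This proves (1).

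The $L_j$ are longitudes of $K_1$ with the surgery framing. In $N^1$ they become concentric circles in a meridian disc, and their contact framings are the framings given by that disc. They therefore form a zero-framed unlink in a ball in $N^1$, and the $C_j$ are the untwisted Whitehead doubles of its components. These again form an unlink, which proves (2).

Both $S_j$ and $\Delta_j$ lie in the union of $N\times[0,1]$ and the dual $2$-handle attached along the core $K_1$ of $N$. This union is a $4$-ball, which proves (3).
\end{proof}

\begin{remark}
The knots $C_j$ are trivial in $Y^1$, so they can be used to change the decomposition without changing $W$. Their Thurston--Bennequin numbers, however, are measured in $Y_+$, where they are positive.
\end{remark}

\section{Weinstein structures with prescribed convex end}
\label{sec:exist}

\subsection{Setting}

We keep $W$, $\xi$ and $J$ as in \S\ref{sec:invariants}. A Weinstein structure \emph{realizes} $(\xi,J)$ if its convex end is $\xi$ and its almost complex structure is homotopic to $J$. We need two known results on overtwisted structures.

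\begin{itemize}
\item[(F1)] (Eliashberg \cite{El}.) On a closed connected oriented $3$-manifold, every oriented plane field is homotopic to an overtwisted contact structure. Every path of plane fields between two overtwisted structures is homotopic, relative to its ends, to a path of contact structures.
\item[(F2)] (Cieliebak--Eliashberg \cite[Theorem 13.1]{CE}.) Let $V$ be a $4$-dimensional cobordism with connected ends, an almost complex structure, and a Morse function $\phi$ whose critical points have index $1$ or $2$. Suppose that the complex tangencies on the lower end are homotopic to an overtwisted structure $\xi_-$. Then $V$ has a flexible Weinstein structure $(\lambda,\phi)$ with concave end $\xi_-$ in the given homotopy class. In dimension four, flexible means that the attaching links have overtwisted complements. In particular the convex end is overtwisted.
\end{itemize}

The second sentence of (F1) is proved in \cite{El} for structures and paths that are fixed along an overtwisted disc. The general case reduces to that one. After an isotopy the two structures agree near such a disc. The path restricts on the disc to a loop in a space homotopy equivalent to $S^2$, so it can be made constant there.

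\subsection{Creating an overtwisted level}

\begin{proposition}
\label{prop:criterion}
Suppose that a decomposition of $W$ has a cocore $D$ whose boundary $\Lambda$ is Legendrian and satisfies
\begin{equation}
\label{eq:room}
\tb(\Lambda,D)-|\rot(\Lambda,D)|\geq1 .
\end{equation}
Then $(\xi,J)$ is realized by a Weinstein structure with overtwisted concave end and with one critical point for each handle.
\end{proposition}

\begin{proof}
By \eqref{eq:room} and Proposition \ref{prop:classical}, we can stabilize $\Lambda$ a positive number of times so that $\tb(\Lambda,D)=-1$ and $\rot(\Lambda,D)=0$. Proposition \ref{prop:top} gives a Weinstein structure on $H=H(D)$ with overtwisted concave end $(Y',\xi')$. After a homotopy of $J$ on $W$, we may assume that $J|_H$ is its almost complex structure.

Let $V$ be the closure of $W\smallsetminus H$. It is a cobordism from $Y_-$ to $Y'$ made of the remaining handles. By (F1) and (F2), it has a Weinstein structure with one critical point for each of these handles and with overtwisted ends. Its almost complex structure $J_0$ is joined to $J_1=J|_V$ by a path $J_s$. Let $\zeta_s$ be the complex tangencies of $J_s$ along $Y'$. Thus $\zeta_0$ is the convex end of $V$, and $\zeta_1=\xi'$.

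By (F1) and Gray's theorem, there is an isotopy $\psi_s$ of $Y'$ such that the path $(\psi_s)_*\zeta_0$ is homotopic to $\zeta_s$ relative to its ends. Extend $\psi_s$ to an isotopy of $V$ supported in a collar of $Y'$, and push the Weinstein structure forward by $\psi_1$. Its convex end is now $\xi'$.

The path $(\psi_{1-s})_*J_0$, followed by $J_s$, joins $(\psi_1)_*J_0$ to $J|_V$. Along $Y'$ it gives a null-homotopic loop of plane fields. Hence the two almost complex structures are homotopic relative to $Y'$. We rescale the Liouville form on $V$, insert a piece of the symplectization of $(Y',\xi')$, and glue $V$ to $H$. This adds no critical points, and the result realizes $(\xi,J)$.
\end{proof}

\subsection{Changing the decomposition}

\begin{theorem}
\label{thm:exist}
Let $\xi$ be any contact structure on $Y_+$. Suppose that $W$ has a decomposition with $a$ handles of index $1$ and $b$ handles of index $2$, one of which is low. Then, for every $J$ extending $\xi$, the pair $(\xi,J)$ is realized by a Weinstein structure with overtwisted concave end. It can be chosen with $a+b+2$ critical points if $b=1$, and with $a+b$ critical points if $b\geq2$.
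\end{theorem}

\begin{proof}
Let the first $2$-handle be low, and use the notation of \S\ref{sec:low}. By Proposition \ref{prop:criterion}, it suffices to find a decomposition of the stated size with a cocore satisfying \eqref{eq:room}.

Suppose first that $b=1$. Apply Proposition \ref{prop:doubles} with $m=1$. At the level $Y^1$ of the dual decomposition, insert a cancelling pair of handles of indices $2$ and $3$. The $2$-handle is attached along the unknot $C_1$, with the framing given by $\Delta_1$. The $3$-handle is attached along the sphere formed by $\Delta_1$ and a copy of the core of the new $2$-handle.

Since $C_1$ misses the surgery torus of $K_1$, the two $2$-handles can be attached simultaneously. We obtain a decomposition of $W$ with $a+b+2$ handles in which $C_1\subset Y_+$ is a belt circle. The $3$-handle shows that its cocore $D$ is homologous to $\Delta_1$, and hence to $S_1$. Therefore $\tb(C_1,D)=1$ and $\rot(C_1,D)=0$, whatever $J$ is. This gives \eqref{eq:room}.

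Suppose now that $b\geq2$. By a small isotopy make $K_2$ Legendrian. Choose $m\geq1$ such that
\begin{equation}
\label{eq:m}
\tb(K_2,D_2)+2m-|\rot(K_2,D_2)|\geq1,
\end{equation}
and take $C_1,\dots,C_m$ from Proposition \ref{prop:doubles}. In $Y^1$ choose disjoint arcs $\alpha_j$ from $K_2$ to $C_j$. We require their interiors to miss the discs $\Delta_1,\dots,\Delta_m$, the knots $K_2,\dots,K_b$ and the surgery torus. This is possible because these sets do not disconnect $Y^1$.

We may regard the $\alpha_j$ as arcs in $Y_+$. By a small isotopy through arcs with ends on the link, we make them Legendrian. Turning $\alpha_j$ half way around $C_j$ near its end if necessary, we arrange that surgery along it respects orientations. Let $\Lambda$ be the Legendrian knot obtained from $K_2\cup C_1\cup\dots\cup C_m$ by these $m$ band moves.

In $Y^1$ the knot $\Lambda$ is isotopic to $K_2$, across the bands and the discs $\Delta_j$, in the complement of $K_3,\dots,K_b$. This holds however the bands are twisted. We move the second dual $2$-handle by this isotopy. Since $\Lambda$ misses the surgery torus, the result is a decomposition of $W$ with $a+b$ handles in which $\Lambda\subset Y_+$ is a belt circle. Its cocore $D$ is homologous to the union of $D_2$, the bands and the $\Delta_j$. By Proposition \ref{prop:doubles}(3), its class is the one obtained by the band moves from
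\[
A=[D_2]+[S_1]+\dots+[S_m].
\]
The surfaces in this sum are pairwise disjoint, so their invariants add. Each $S_j$ contributes $(1,0)$ to $(\tb,\rot)$, and so does each band move. Hence
\[
\tb(\Lambda,D)=\tb(K_2,D_2)+2m,\qquad \rot(\Lambda,D)=\rot(K_2,D_2).
\]
Now \eqref{eq:m} gives \eqref{eq:room}.
\end{proof}

In the next section we show that the two extra critical points in the case $b=1$ cannot be avoided.

\section{Morse numbers of cobordisms with one handle}
\label{sec:morse}

\subsection{Main result}

Consider the cobordism $W(K,n)$ of Example \ref{ex:trace}. Its Morse number is $1$. Fix a generator $h$ of $H_2(W(K,n))\cong\Z$, and call $\langle c_1(J),h\rangle$ the \emph{Chern number} of $J$. It is congruent to $n$ modulo $2$.

For $c\equiv n\pmod 2$, let $\mu(K,n,c)$ be the least number of critical points of a Weinstein structure on $W(K,n)$ with Chern number $c$ whose convex end is contactomorphic to $(S^3,\std)$.

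\begin{theorem}
\label{thm:main}
Let $K\subset S^3$ be a knot of genus $g$, let $n\leq\TB(K)$, and let $c\equiv n\pmod2$.
\begin{itemize}
\item[(1)] If $|c|>2g-n$, then $\mu(K,n,c)=3$.
\item[(2)] If $|c|\leq2g-n$ and $\TB(K)=2g-1$, then $\mu(K,n,c)=1$.
\end{itemize}
In particular, $W(K,n)$ carries infinitely many pairwise non-homotopic Weinstein structures with $\WCrit=3$, although $\Crit(W(K,n))=1$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

Write $W=W(K,n)$. Up to homotopy, $W$ is $S^3$ with one $2$-cell attached. Since $\pi_1(S^2)=0$, the almost complex structure along $S^3$ defined by $\std$ extends over $W$. Changing the extension by a generator of $\pi_2(S^2)$ changes the Chern number by $2$. So for each $c\equiv n\pmod2$ there is a $J$ extending $\std$ with Chern number $c$. The handle of $W$ is low, and Theorem \ref{thm:exist} gives
\begin{equation}
\label{eq:upper}
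\mu(K,n,c)\leq3 .
\end{equation}

For the lower bound we use the knot Floer invariants $\tau$ and $\nu$. They satisfy $\tau\leq\nu\leq g$ for every knot of genus $g$. We also need the following results.

\begin{itemize}
\item[(K1)] (Plamenevskaya \cite{Pl}.) A Legendrian knot $\Lambda\subset(S^3,\std)$ of knot type $K'$ satisfies $\tb(\Lambda)+|\rot(\Lambda)|\leq2\tau(K')-1$.
\item[(K2)] (Hayden--Mark--Piccirillo \cite{HMP}.) If $X_n(K)$ and $X_n(K')$ are diffeomorphic as oriented manifolds, then $\nu(K)=\nu(K')$, except possibly when $n<0$ and $\{\nu(K),\nu(K')\}=\{-1,0\}$.
\end{itemize}

Take a Weinstein structure on $W$ with standard convex end, Chern number $c$ and fewer than three critical points. Since $\chi(W,Y_-)=1$, the number of critical points is odd. So there is exactly one, and its index is $0$ or $2$. The index is $2$ because $W$ is connected.

Let $D$ be the Lagrangian cocore. Let $\Lambda=\partial D$ have knot type $K'$, and let $n'$ be the framing induced by $D$. Filling the end $S^3$ of $-W$ with a ball gives $X_{n'}(K')\cong X_n(K)$ as oriented manifolds. The intersection forms show that $n'=n$.

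By Proposition \ref{prop:classical}(2) and (3), $\tb(\Lambda)=n-1$ and $\rot(\Lambda,D)=0$. If $S$ is a Seifert surface of $\Lambda$, then $[S]-[D]=\pm h$, so \eqref{eq:chern} gives $|\rot(\Lambda)|=|c|$. By (K2),
\[
\tau(K')\leq\nu(K')\leq\max\{\nu(K),0\}\leq g .
\]
Now (K1) gives $n-1+|c|\leq2g-1$, that is, $|c|\leq2g-n$. Together with \eqref{eq:upper}, this proves (1).

For (2), take a Legendrian representative of $K$ with $\tb=2g-1$. It has $\rot=0$ by (K1). After $2g-n$ stabilizations we obtain a knot $\Lambda$ with $\tb(\Lambda)=n-1$. Its rotation number can be any integer of the parity of $n$ and of absolute value at most $2g-n$. Let $D$ be the cocore of $W$, and let $J$ have Chern number $c$. Then $\tb(\Lambda,D)=-1$, and by \eqref{eq:chern} we can choose the stabilizations so that $\rot(\Lambda,D)=0$. Proposition \ref{prop:top} proves (2).

Finally, a Weinstein homotopy preserves the Chern number, and it preserves the convex end up to isotopy by Gray's theorem. So the structures with $|c|>2g-n$ provided by \eqref{eq:upper} have $\WCrit=3$, and those with different $c$ are not homotopic. \qed

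\begin{remark}
The lower bound uses only the convex end and the Chern class. It therefore remains true if Weinstein homotopies are replaced by Liouville homotopies. For $K=U$ one can avoid (K1) and (K2). In that case $S^3_n(K')\cong S^3_n(U)$ as oriented manifolds, so $K'$ is the unknot by \cite{KMOS}, and Bennequin's inequality gives $|c|\leq-n$.
\end{remark}

\subsection{Further examples}

\begin{example}
Let $W=W(U,-1)$ be the twice-punctured $\CP$. The Chern number $c$ is odd, and
\[
\mu(U,-1,c)=
\begin{cases}
1, & |c|=1,\\
3, & |c|\geq3 .
\end{cases}
\]
The knot $C_1$ in the proof of Theorem \ref{thm:exist} is the right-handed trefoil. The top handle is dual to contact $(+1)$-surgery on this trefoil with $\tb=-1$ and $\rot=0$. Since $\chi(W)=\sigma(W)=1$, the concave end is the overtwisted structure on $S^3$ with
\[
d_3=-\frac12-\frac{c^2-5}{4}=\frac{3-c^2}{4},
\]
where $d_3(\std)=-\frac12$.
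\end{example}

\begin{example}
Let $W_0$ be any cobordism with a decomposition, and let $\xi$ be any contact structure on $Y_+$. A connected sum with $\CP$ adds a $(-1)$-framed unknot to the belt circles. A connected sum with $S^2\times S^2$ adds a Hopf link, whose framings can be taken to be $-2$ and $0$. Both create a low handle. By Theorem \ref{thm:exist}, every almost complex structure extending $\xi$ on $W_0\#\CP$ or on $W_0\#(S^2\times S^2)$ is realized by a Weinstein structure with convex end $\xi$.
\end{example}

\begin{example}
A connected sum with $\overline{\CP}$ is not enough. In fact the twice-punctured $\overline{\CP}$ has no Weinstein structure with convex end $\std$.

Suppose that it has one. After a perturbation we may assume that all the cocores of $2$-handles reach $Y_+$. Fill $Y_-$ with a ball, and let $D$ be such a cocore, with boundary $\Lambda$. Then $\tb(\Lambda)+[D]^2=\tb(\Lambda,D)=-1$, so $2\tau(\Lambda)\geq-[D]^2$ by (K1). On the other hand, \cite[Theorem 1.1]{OS} gives
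\[
2\tau(\Lambda)+|[D]|+[D]^2\leq0,
\]
where $|[D]|$ is the absolute value of the class of $D$ in $H_2(W,Y_+)\cong\Z$. Hence every cocore is null-homologous. This is impossible, because the cocores generate $H_2(W,Y_+)$. So the assumption of a low handle in Theorem \ref{thm:exist} cannot be dropped.
\end{example}

\end{document}
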